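\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{examples}{Example}[section]
\newtheorem{assumption}{Assumption}[section]

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[A Hodge theorem for non-local complexes]{A Hodge theorem for non-local complexes at all but countably many scales}
\author{Claude}
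\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the cohomology of the non-local Hilbert complexes of Hinz and Kommer. On every compact metric measure space, and at all but countably many scales, the dimensions of the kernels of the non-local Hodge Laplacians are the Betti numbers of the \v{C}ech or Vietoris-Rips complex at that scale. At scales without jammed configurations the unreduced cohomologies agree as well. On a closed Riemannian manifold this gives the de Rham cohomology at all scales below the convexity radius, with no curvature restriction, and on a surface at all scales below half the injectivity radius. Examples show that exceptional scales occur, that the unreduced statement can fail on an interval of scales, and that the lower bound on the kernel cannot be dropped.
\tableofcontents
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the topological information contained in the Hilbert complexes that Hinz and Kommer, \cite{HK}, attach to a jump kernel on a metric measure space. Kernels of fractional Laplacian type are the leading examples.

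Complexes of Kolmogorov-Alexander-Spanier type consist of antisymmetric functions of several points that lie close together. If closeness is measured at a fixed scale $\varepsilon$ and the functions are square integrable, one obtains Hodge Laplacians on spaces without smooth structure. For finite spaces this goes back to Eckmann, \cite{Eckmann}. For bounded kernels on metric measure spaces it was developed by Bartholdi, Schick, Smale and Smale, \cite{BSSS}; see also \cite{Genton, Pansu}. They asked to what extent the resulting $L^2$-cohomology agrees with classical cohomology, and called this the \emph{cohomology identification problem}. Unbounded kernels were treated in \cite{HK}, and the passage to local complexes in \cite{HK2}.

The answers known to us for infinite spaces need a covering hypothesis, \cite[Section 9]{BSSS}, \cite[Assumption 6.2 and Corollary 6.3]{HK}, which has been verified at small scales on manifolds. The main result of \cite{HK}, Theorem 6.1 there, concerns a closed Riemannian manifold $M$ with a smooth measure and a kernel bounded away from zero. It states that both the complex of elementary functions and its Hilbert closure have the de Rham cohomology of $M$, provided that
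\begin{equation}\label{E:oldrange}
\varepsilon<\min\Big\{\mathrm{r}_c(M),\frac{\pi}{2\sqrt{k}}\Big\}.
\end{equation}
Here $\mathrm{r}_c(M)$ is the convexity radius and $k>0$ an upper bound for the sectional curvature; the second term is absent in dimension one.

More is known about the simplicial counterparts, the \v{C}ech and Vietoris-Rips complexes. They recover a manifold at small scales, \cite{Hausmann}, they are understood at all scales for the circle, \cite{AA}, and they have persistence diagrams for every compact space, \cite{CdSO}, which they share with their metric thickenings, \cite{AMMW}. M\'emoli and Wang, \cite{MW}, recently extended Hausmann's theorem by means of the critical values of the diameter function. Hodge Laplacians along filtrations and on sampled complexes are studied in \cite{WFM} and \cite{LM}. These results do not determine the Hilbert complex at a given scale.

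We pursue two aims:
\begin{enumerate}
\item[(a)] To identify the harmonic functions of the Hilbert complex with no geometric hypothesis on the space and no smallness of the scale.
\item[(b)] To find scales at which also the unreduced cohomologies can be identified, and in particular to remove the curvature from \eqref{E:oldrange}.
\end{enumerate}

Our results are the following. Let $X$ be any compact metric space with a finite measure of full support and a kernel as in \cite{HK}, bounded away from zero. Let $K(\varepsilon)$ be its \v{C}ech or Vietoris-Rips complex and $\mathbb{L}_p(\varepsilon)$ the corresponding non-local Hodge Laplacian. We first show that the non-local and the simplicial cohomologies agree up to an arbitrarily small change of scale, Theorem \ref{T:interleaving}. From this we deduce our main result, Theorem \ref{T:Hodge}, which settles (a): \emph{For all but countably many $\varepsilon>0$ and all $p\geq 0$,}
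\begin{equation}\label{E:main}
\dim\ker\mathbb{L}_p(\varepsilon)=\dim H_p(K(\varepsilon),\mathbb{R}).
\end{equation}
The identity comes from a canonical nondegenerate pairing. It appears to be new also for the constant kernel of \cite{BSSS}. For (b) we call a scale \emph{regular} if it carries no jammed configuration of points. At every regular scale the cohomologies of the elementary complex, of the Hilbert complex and of $K(\varepsilon)$ are finite dimensional and isomorphic, Theorem \ref{T:regular}. On a closed manifold it follows that \eqref{E:oldrange} can be replaced by $\varepsilon<\mathrm{r}_c(M)$, and on a surface by $\varepsilon<\inj(M)/2$, Theorem \ref{T:deRham}. We claim no novelty for the purely simplicial consequences of these theorems.

Three natural strengthenings are false. On the circle at $\varepsilon=\mathrm{r}_c$ the left hand side of \eqref{E:main} depends on the kernel, Example \ref{Ex:endpoint}. Thus no identification independent of the kernel holds at every scale, and the inequality $\varepsilon<\mathrm{r}_c(M)$ has to be strict. On a flat Klein bottle the coboundary operator fails to have closed range on a whole interval of scales, Proposition \ref{P:Klein}, so \eqref{E:main} does not extend to unreduced cohomology. Without a lower bound on the kernel \eqref{E:main} can fail at every scale, Example \ref{Ex:lowerbound}. We do not know whether $\mathrm{r}_c(M)$ can be replaced by $\inj(M)/2$ in dimensions three and higher.

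Several of our tools are borrowed. Averaged cone operators are used in \cite{BSSS, HK}, and the multiplier formula \eqref{E:chiformula} is from \cite{HK}. The comparison with a finite net is a standard device, \cite{CdSO, Pansu}. The filtration in Section \ref{S:regular} is modelled on the diagonal filtration of Gelfand and Fuks, \cite{Fuks}. Jammed configurations are relatives of the diameter-extremal sets of \cite{Katz, MW}; the word is taken from the theory of sphere packings.

Section \ref{S:prelim} fixes the setting and Section \ref{S:operators} provides operator estimates. Sections \ref{S:scales} and \ref{S:Hodge} deal with (a), Section \ref{S:regular} with (b). The examples are collected in Section \ref{S:examples}.

\section{Preliminaries}\label{S:prelim}

Throughout, $(X,\varrho)$ is a compact metric space and $B(x,\kappa)$ is the open ball. For a nonempty compact set $Z\subset X$ we put
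\[d_Z(x):=\max_{z\in Z}\varrho(x,z),\qquad \rad Z:=\min_X d_Z,\qquad \diam Z=\max_Z d_Z.\]
The letter $r$ stands for either $\rad$ or $\diam$. We apply set theoretic notions to a tuple $\sigma\in X^{p+1}$ by passing to the set of its entries. Note that
\begin{equation}\label{E:rLip}
r(\tau)\leq r(\sigma)+2\kappa\quad\text{if $\tau$ lies in the $\kappa$-neighborhood of $\sigma$.}
\end{equation}

A \emph{system} is a sequence $N=(N_p)_{p\geq0}$ of symmetric Borel sets $N_p\subset X^{p+1}$ that is stable under the deletion of entries. For $U\subset X$ open we write $N|_U:=(N_p\cap U^{p+1})_p$, and we write $X$ for the system $(X^{p+1})_p$. Given $\varepsilon>0$, let
\[N_p^<(\varepsilon):=\{\sigma\in X^{p+1}: r(\sigma)<\varepsilon\},\qquad N_p^\leq(\varepsilon):=\{\sigma\in X^{p+1}: r(\sigma)\leq\varepsilon\}.\]
The symbol $N(\varepsilon)$ denotes either of these two systems. The system $\hat N_\ast(\varepsilon)$ in \cite[Theorem 6.1]{HK} is $N^\leq(\varepsilon)$ for $r=\rad$. Let $K(\varepsilon)$ be the simplicial complex of all finite sets $\sigma\subset X$ with $r(\sigma)<\varepsilon$. It is the \emph{\v{C}ech complex} if $r=\rad$ and the \emph{Vietoris-Rips complex} if $r=\diam$. All coefficients are real.

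The following assumptions are in force unless we say otherwise.

\begin{assumption}\label{A:C}
$\mathcal{C}$ is a subalgebra of $C(X)$. For every open set $U$ and every compact subset of $U$ it contains a function with values in $[0,1]$ that is supported in $U$ and equals one on that subset. In particular $1\in\mathcal{C}$.
\end{assumption}

\begin{assumption}\label{A:j}
$\mu$ is a finite Borel measure on $X$ with full support. The Borel function $j:X^2\to(0,+\infty]$ is locally bounded off the diagonal and satisfies $\inf j>0$. For every $f\in\mathcal{C}$ the function
\[\Gamma(f)(x):=\int_X(f(y)-f(x))^2j(x,y)\,\mu(dy)\]
is bounded.
\end{assumption}

\begin{remark}
These conditions follow from the hypotheses of \cite[Theorem 6.1 (ii)]{HK}, except that the lower bound $j\geq c$ is required there only on $N_1(\varepsilon)$. This makes no difference, since replacing $j$ by $\max\{j,c\}$ then leaves the complex at scale $\varepsilon$ unchanged. Typical examples are $\mathcal{C}=\lip(X)$ with $j\equiv1$, or with $j=\varrho^{-d-\alpha}$, $0<\alpha<2$, if $\mu$ is Ahlfors $d$-regular. The values of $j$ on the diagonal play no role, and we set them equal to one.
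\end{remark}

We write $(f_0\wedge\dots\wedge f_p)(x_0,\dots,x_p):=\det(f_i(x_k))_{i,k}$. Linear combinations of such functions with $f_i\in\mathcal{C}$ are called \emph{elementary}. The coboundary operator is
\begin{equation}\label{E:delta}
\delta F(x_0,\dots,x_{p+1}):=\sum_{i=0}^{p+1}(-1)^iF(x_0,\dots,\hat x_i,\dots,x_{p+1}),
\end{equation}
so that $\delta(f_0\wedge\dots\wedge f_p)=1\wedge f_0\wedge\dots\wedge f_p$. Let
\[w_p(x_0,\dots,x_p):=\frac1{p+1}\sum_{k=0}^p\prod_{\ell\neq k}j(x_k,x_\ell).\]
For a system $N$ and an antisymmetric Borel function $F$ on $N_p$ we set
\begin{equation}\label{E:norm}
\|F\|_N^2:=\int_{N_p}F^2w_p\,d\mu^{p+1}=\int_{N_p}F^2\prod_{k=1}^pj(x_0,x_k)\,d\mu^{p+1}.
\end{equation}
Since $j$ is bounded below, and bounded above on $\{\varrho\geq\kappa\}$, we have for $\sigma\in X^p$
\begin{align}
w_{p-1}(\sigma)&\leq C\,w_p(t,\sigma)&&\text{for all $t\in X$},\label{E:W1}\\
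w_p(t,\sigma)&\leq C_\kappa\, w_{p-1}(\sigma)&&\text{if $\dist(t,\sigma)\geq\kappa$}.\label{E:W2}
\end{align}
Constants may always depend on $p$. From $1\wedge f_1\wedge\dots\wedge f_p=\det(f_i(x_k)-f_i(x_0))_{i,k\geq1}$ we obtain
\begin{equation}\label{E:detest}
\|1\wedge f_1\wedge\dots\wedge f_p\|_X^2\leq(p!)^2\int_X\Gamma(f_1)\cdots\Gamma(f_p)\,d\mu.
\end{equation}
All elementary functions have finite norm, \cite[Lemma 4.1]{HK}.

A system $N$ gives rise to three complexes, each starting at order zero:
\begin{enumerate}
\item[(i)] $\mathcal{C}^p(N)$ consists of the restrictions of elementary functions to $N_p$.
\item[(ii)] $\mathcal{D}^p(N)$ is the closure of $\mathcal{C}^p(N)$ in the graph norm $\|F\|_{\mathcal{D}(N)}^2:=\|F\|_N^2+\|\delta F\|_N^2$. Its elements are classes of functions, and \eqref{E:delta} holds almost everywhere; see \cite[Theorem 5.1]{HK}, whose proof applies to any system.
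\item[(iii)] $\mathcal{A}^p(N)$ consists of all antisymmetric functions on $N_p$.
\end{enumerate}
We write $\mathcal{F}$ for any of $\mathcal{C},\mathcal{D},\mathcal{A}$, and $H^p\mathcal{F}(N)$ for the cohomology. There are natural cochain maps $\iota:\mathcal{C}^\ast(N)\to\mathcal{F}^\ast(N)$, and $H^p\mathcal{A}(N^<(\varepsilon))=H^p(K(\varepsilon))$. Statements about $\mathcal{D}$ are understood almost everywhere.

The space $\mathbb{H}_p(\varepsilon)$ of \emph{harmonic functions} consists of the cocycles in $\mathcal{D}^p(N(\varepsilon))$ that are orthogonal to $\im\delta$ with respect to \eqref{E:norm}. It is the kernel of the non-local Hodge Laplacian $\mathbb{L}_p(\varepsilon)$ of \cite[Section 5.4]{HK}, and it is isomorphic to the reduced cohomology $\ker\delta/\overline{\im\delta}$.

\section{Multipliers and contractions}\label{S:operators}

Given $f,\chi\in\mathcal{C}$, a probability measure $\nu$ and an antisymmetric function $F$ on $X^{p+1}$, we define
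\begin{align*}
S_fF&:=(f(x_0)+\dots+f(x_p))F, &E_fF&:=\sum_{i=0}^{p+1}(-1)^if(x_i)F(x_0,\dots,\hat x_i,\dots,x_{p+1}),\\
\chi^\otimes F&:=\chi(x_0)\cdots\chi(x_p)F, & I_\nu F&:=\int_XF(t,x_1,\dots,x_p)\,\nu(dt).
\end{align*}
All four operators preserve elementary functions. Direct computation gives
\begin{equation}\label{E:relations}
\delta I_\nu+I_\nu\delta=\id,\qquad S_f\delta-\delta S_f=E_f.
\end{equation}
In such identities a real number counts as a function of order $-1$, which $\delta$ takes to the corresponding constant function and $S_f$ takes to zero.

For a nonempty open set $W$ we let $\nu_W$ be the normalized restriction of $\mu$ to $W$ when we work with $\mathcal{D}$, and a Dirac measure in $W$ when we work with $\mathcal{A}$. For $\mathcal{C}$ either choice will do. We abbreviate $I_W:=I_{\nu_W}$. Jensen's inequality and \eqref{E:W1} show that for the first choice
\begin{equation}\label{E:Ibound}
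\|I_WF\|_X\leq C_W\|F\|_X.
\end{equation}

\begin{lemma}\label{L:operators}\mbox{}
\begin{enumerate}
\item[(i)] $S_f$ maps $\mathcal{F}^p(X)$ into itself, and $I_W$ maps $\mathcal{F}^{p+1}(X)$ into $\mathcal{F}^p(X)$.
\item[(ii)] Let $N$ be a system, $U$ open and $\supp\chi\subset U$. Multiplication by $\chi^\otimes$, followed by extension by zero, maps $\mathcal{F}^p(N|_U)$ into $\mathcal{F}^p(N)$.
\end{enumerate}
For $\mathcal{F}=\mathcal{D}$ these maps are bounded in the graph norms.
\end{lemma}

\begin{proof}
It suffices to prove the bounds for elementary $F$. For $I_W$ use \eqref{E:relations} and \eqref{E:Ibound}. Write $F_i:=F(x_0,\dots,\hat x_i,\dots,x_{p+1})$. Then
\begin{align}
E_fF&=f(x_0)\,\delta F+\sum_{i\geq1}(-1)^i(f(x_i)-f(x_0))F_i,\notag\\
\delta(\chi^\otimes F)&=\prod_{k\geq1}\chi(x_k)\,\delta F+\sum_{i\geq1}(-1)^i(\chi(x_0)-\chi(x_i))\prod_{k\neq0,i}\chi(x_k)\,F_i.\label{E:chiformula}
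\end{align}
We use the second form of \eqref{E:norm} and integrate the $i$-th summand in $x_i$ first. As $\Gamma(f)$ and $\Gamma(\chi)$ are bounded, this gives
\[\|E_fF\|_X\leq C\|F\|_{\mathcal{D}(X)},\qquad\|\delta(\chi^\otimes F)\|_{N|_U}\leq C\|F\|_{\mathcal{D}(N|_U)}.\]
The first bound and \eqref{E:relations} prove the claim for $S_f$. At a tuple outside $U^{p+2}$ the function $\delta(\chi^\otimes F)$ vanishes unless one entry $x_i$ lies outside $U$ and all others lie in $\supp\chi$. It is then bounded by $C|F_i|$. By \eqref{E:W2} these tuples contribute at most $C\|F\|_{N|_U}^2$ to $\|\delta(\chi^\otimes F)\|^2_N$.
\end{proof}

The linear combinations of the functions $\chi^\otimes$, $\chi\in\mathcal{C}$, form a unital algebra $\mathcal{M}$. By (ii) with $U=X$ it acts on every $\mathcal{F}^p(N)$.

\begin{lemma}\label{L:extension}
Let $s<t$. Every $F\in\mathcal{F}^p(N(t))$ agrees on $N_p(s)$ with an element of $\mathcal{F}^p(X)$.
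\end{lemma}

\begin{proof}
By \eqref{E:rLip} and compactness there are finitely many $\chi_b\in\mathcal{C}$ with two properties. Each $\chi_b$ is supported in an open set all of whose tuples belong to $N(t)$, and at each point of $N_p^\leq(s)$ some $\chi_b^\otimes$ equals one. Then $m:=1-\prod_b(1-\chi_b^\otimes)$ equals one on $N_p(s)$. Expanding the product and using Lemma \ref{L:operators} (ii), we see that $mF\in\mathcal{F}^p(X)$.
\end{proof}

\section{Comparison of scales}\label{S:scales}

The three cohomologies can be compared if the scale is allowed to decrease a little. In the language of \cite{CdSO}, they are interleaved at distance zero.

\begin{theorem}\label{T:interleaving}
Let $0<s<t$, $p\geq0$ and $\mathcal{F}\in\{\mathcal{D},\mathcal{A}\}$. There is a linear map of finite rank
\[\lambda:H^p\mathcal{F}(N(t))\to H^p\mathcal{C}(N(s))\]
such that $\iota\lambda$ and $\lambda\iota$ are the restriction maps from scale $t$ to scale $s$ for $\mathcal{F}$ and for $\mathcal{C}$, respectively. If $\mathcal{F}=\mathcal{D}$, then $\lambda$ annihilates the classes of all elements of $\overline{\im\delta}$. Each of $N(s)$ and $N(t)$ may be of either type.
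\end{theorem}

\begin{proof}
Put $t':=(s+t)/2$ and choose $\eta>0$ with $6(p+2)\eta<t'-s$. Let $\{y_a\}$ be a maximal $\eta$-separated subset of $X$, let $W_a:=B(y_a,\eta/4)$ and $\nu_a:=\nu_{W_a}$. Choose $\psi_a\in\mathcal{C}$ supported in $B(y_a,\eta/2)$ and equal to one on $W_a$. Assumption \ref{A:C} also gives a partition of unity $\theta_a\in\mathcal{C}$ subordinate to the balls $B(y_a,2\eta)$. The functions
\[\varphi_a:=\psi_a+\Big(1-\sum_b\psi_b\Big)\theta_a\]
are supported in $B(y_a,2\eta)$ and sum to one. Moreover, $\varphi_a$ equals one on $W_a$ and zero on the other $W_b$. Hence $Pf:=\sum_a\varphi_a\int f\,d\nu_a$ satisfies $P^2=P$ and $P1=1$.

Let $P_i$ denote $P$ acting on the variable $x_i$, and let $\Pi:=P_0\cdots P_p$. Then $\Pi$ commutes with $\delta$, and
\[\Pi F=\sum_{a_0,\dots,a_p}\Big(\int F\,d\nu_{a_0}\cdots d\nu_{a_p}\Big)\varphi_{a_0}\otimes\dots\otimes\varphi_{a_p}\]
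is elementary for antisymmetric $F$. By \eqref{E:rLip} the terms that do not vanish on $N(s)$ involve only values of $F$ on $N(t')$. Thus $\Pi$ defines a cochain map $\mathcal{F}^\ast(N(t))\to\mathcal{C}^\ast(N(s))$ of finite rank in each order. Let $\lambda$ be the induced map. For $\mathcal{F}=\mathcal{D}$ the finitely many coefficients depend continuously on $F$. Therefore $\Pi$ has the same image on $\overline{\im\delta}$ as on $\im\delta$, which proves the claim about $\overline{\im\delta}$.

It remains to show that $\Pi$ is homotopic to the restriction. Set $h:=\sum_aS_{\varphi_a}I_{W_a}$. By \eqref{E:relations},
\[L:=\delta h+h\delta=\sum_aS_{\varphi_a}-\sum_aE_{\varphi_a}I_{W_a}=\sum_{i=0}^p(\id-P_i)\]
on antisymmetric functions of order $p$. The $P_i$ are commuting projections, so
\[\Pi=\prod_{m=1}^{p+1}\Big(\id-\frac Lm\Big)=\id-Lg(L)\]
with a polynomial $g$ of degree $p$. Since $L$ commutes with $\delta$, the operator $T:=h\,g(L)$ satisfies
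\begin{equation}\label{E:homotopy}
F-\Pi F=\delta TF+T\delta F,\qquad F\in\mathcal{F}^p(X).
\end{equation}
By Lemma \ref{L:operators}, $T$ maps $\mathcal{F}^\ast(X)$ and $\mathcal{C}^\ast(X)$ into themselves. The values of $hF$ and $LF$ at $\sigma$ involve only values of $F$ at tuples in the $3\eta$-neighborhood of $\sigma$. So the values of $T\delta F$ on $N(s)$ involve only values of $\delta F$ on $N(t')$.

Now let $F$ be a cocycle in $\mathcal{F}^p(N(t))$ or in $\mathcal{C}^p(N(t))$. By Lemma \ref{L:extension} it agrees on $N_p(t')$ with some $\tilde F$ in $\mathcal{F}^p(X)$, respectively $\mathcal{C}^p(X)$. Then \eqref{E:homotopy} gives $F-\Pi F=\delta T\tilde F$ on $N_p(s)$.
\end{proof}

In particular, all restriction maps between different scales have finite rank, and they annihilate the kernel and the cokernel of $\iota$. Hence $\iota$ induces isomorphisms of inverse limits over $s<\varepsilon$ and of direct limits over $t>\varepsilon$. Since $H_p(K(\varepsilon))$ is the direct limit of the $H_p(K(s))$, $s<\varepsilon$, duality yields
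\begin{equation}\label{E:limits}
\varprojlim_{s<\varepsilon}H^p\mathcal{D}(N(s))\cong\varprojlim_{s<\varepsilon}H^p\mathcal{C}(N(s))\cong\varprojlim_{s<\varepsilon}H^p\mathcal{A}(N(s))\cong H^p(K(\varepsilon)).
\end{equation}
Restriction to all smaller scales therefore defines a canonical \emph{comparison map}
\[\Phi:H^p\mathcal{F}(N(\varepsilon))\to H^p(K(\varepsilon)).\]
It takes the class of an elementary cocycle to its class as a simplicial cocycle. The following is immediate from Theorem \ref{T:interleaving}.

\begin{corollary}\label{C:Phi}
Let $\varepsilon>0$ and let $F\in\mathcal{D}^p(N(\varepsilon))$ be a cocycle.
\begin{enumerate}
\item[(i)] $\Phi[F]=0$ if and only if $F$ is exact in $\mathcal{D}^\ast(N(s))$ for all $s<\varepsilon$. This is the case if $F\in\overline{\im\delta}$.
\item[(ii)] For every $t>\varepsilon$ the image of $H^p(K(t))$ in $H^p(K(\varepsilon))$ is contained in $\Phi(\mathbb{H}_p(\varepsilon))$.
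\end{enumerate}
\end{corollary}

\section{Harmonic functions and Betti numbers}\label{S:Hodge}

We can now prove the main result. It uses nothing beyond Assumptions \ref{A:C} and \ref{A:j}.

\begin{theorem}\label{T:Hodge}
For all but countably many $\varepsilon>0$ and all $p\geq0$ the pairing
\[\mathbb{H}_p(\varepsilon)\times H_p(K(\varepsilon))\to\mathbb{R},\qquad(F,c)\mapsto\langle\Phi[F],c\rangle,\]
is nondegenerate in both variables. In particular,
\[\dim\mathbb{H}_p(\varepsilon)=\dim H_p(K(\varepsilon))\in\{0,1,2,\dots\}\cup\{\infty\},\]
and if this number is finite, then $\Phi:\mathbb{H}_p(\varepsilon)\to H^p(K(\varepsilon))$ is an isomorphism.
\end{theorem}

The point of the proof is that cycles, unlike cocycles, can be extended by zero. They form an increasing family of subspaces of a single Hilbert space.

\begin{proof}
We may fix $p$. Let $Z(\varepsilon)$ be the space of antisymmetric $G\in L^2(X^{p+1},w_p\mu^{p+1})$ that vanish outside $N_p(\varepsilon)$ and are orthogonal to the coboundaries of all elementary functions. It is closed and increases with $\varepsilon$. Extension by zero embeds $\mathbb{H}_p(\varepsilon)$ in $Z(\varepsilon)$. Let $Z(\varepsilon-)$ be the closure of $\bigcup_{s<\varepsilon}Z(s)$. The spaces $Z(\varepsilon)\ominus Z(\varepsilon-)$ are mutually orthogonal for different $\varepsilon$, and the ambient space is separable. Hence
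\begin{equation}\label{E:good1}
Z(\varepsilon)=Z(\varepsilon-)
\end{equation}
for all but countably many $\varepsilon$.

For $s<t$ let $\beta(s,t)$ be the rank of $H_p(K(s))\to H_p(K(t))$. It is finite by Theorem \ref{T:interleaving} and duality, and it is nonincreasing in $t$. Hence for all but countably many $\varepsilon$,
\begin{equation}\label{E:good2}
\text{$\beta(s,\cdot)$ is constant near $\varepsilon$ for every rational $s<\varepsilon$.}
\end{equation}
Let $\varepsilon$ satisfy \eqref{E:good1} and \eqref{E:good2}.

Suppose that $F\in\mathbb{H}_p(\varepsilon)$ and $\Phi[F]=0$. Let $s<\varepsilon$. By Corollary \ref{C:Phi} (i) the restriction of $F$ to $N_p(s)$ is a limit of coboundaries of elementary functions. So $F$ is orthogonal to $Z(s)$. By \eqref{E:good1} it is orthogonal to $Z(\varepsilon)$, which contains it. Thus $F=0$.

Suppose that $c\in H_p(K(\varepsilon))$ is not zero. It comes from $H_p(K(s))$ for some rational $s<\varepsilon$. By \eqref{E:good2} there is $t>\varepsilon$ with $\beta(s,t)=\beta(s,\varepsilon)$, so the image of $c$ in $H_p(K(t))$ is not zero. Some class in $H^p(K(t))$ therefore has a nonzero value on $c$. By Corollary \ref{C:Phi} (ii) its restriction to $K(\varepsilon)$ equals $\Phi[F]$ for some $F\in\mathbb{H}_p(\varepsilon)$.
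\end{proof}

\begin{remark}
For $j\equiv1$ the operator $\delta$ is bounded and $\mathcal{D}^p(N)$ is the space of all antisymmetric $L^2$-functions on $N_p$. In this case Theorem \ref{T:Hodge} solves the cohomology identification problem of \cite{BSSS} for harmonic forms, at all but countably many scales.
\end{remark}

\section{Regular scales}\label{S:regular}

\subsection{Jammed pairs}

Fix $\varepsilon>0$. We call a point \emph{free for} a nonempty compact set $Z$ if it lies in the closure of $\{d_Z<\varepsilon\}$. A pair $(A,Z)$ of nonempty compact sets is \emph{jammed} if $\varrho(a,z)\leq\varepsilon$ for all $a\in A$ and $z\in Z$, no point of $A$ is free for $Z$, and no point of $Z$ is free for $A$. For $r=\rad$ we call $\varepsilon$ \emph{regular} if there is no jammed pair. For $r=\diam$ it is enough that there is no jammed pair with $A=Z$.

\begin{theorem}\label{T:regular}\mbox{}
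\begin{enumerate}
\item[(i)] Let $\varepsilon$ be regular. Then for all $p\geq0$ and $\mathcal{F}\in\{\mathcal{C},\mathcal{D},\mathcal{A}\}$ the map
\[\Phi:H^p\mathcal{F}(N(\varepsilon))\to H^p(K(\varepsilon))\]
is an isomorphism of finite dimensional spaces. The operators $\delta$ of the Hilbert complex have closed range, and $\mathbb{H}_p(\varepsilon)\cong H^p(K(\varepsilon))$.
\item[(ii)] If all scales in $(0,\varepsilon_0)$ are regular, then for each $\varepsilon<\varepsilon_0$ these spaces are isomorphic to the $p$-th \v{C}ech cohomology of $X$.
\end{enumerate}
\end{theorem}

Regularity enters through the next lemma. It lets us move a simplex to a smaller scale, one vertex at a time.

\begin{lemma}\label{L:unjam}
Let $\varepsilon$ be regular, $\kappa>0$, and let $A$ be a set of $n$ points with $r(A)\leq\varepsilon$. There are an enumeration $A=\{a_1,\dots,a_n\}$, numbers $\varepsilon'<\varepsilon$ and $0<\kappa'<\kappa$, and nonempty open sets $W_i\subset B(a_i,\kappa)$ with the following property. For all $t_i\in W_i$, all nonempty finite sets $\sigma_i\subset B(a_i,\kappa')$ and all $1\leq k\leq n$ we have $r(t_1,\dots,t_n)\leq\varepsilon'$ and
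\begin{equation}\label{E:unjam}
r(\{t_1,\dots,t_k\}\cup\sigma_k\cup\dots\cup\sigma_n)\leq\max\{\varepsilon',r(\sigma_1\cup\dots\cup\sigma_n)\}.
\end{equation}
\end{lemma}

\begin{proof}
We construct single points $t_i$ by strict inequalities. The $W_i$ are then small balls around them, $\varepsilon'$ is close to $\varepsilon$, and $\kappa'$ is small.

Let $r=\diam$. Every nonempty subset of $A$ contains a point that is free for this subset. So we can enumerate $A$ in such a way that $a_k$ is free for $\{a_k,\dots,a_n\}$. Choose successively $t_k$ near $a_k$ with $\varrho(t_k,a_i)<\varepsilon$ for $i\geq k$. If $t_k$ is close enough to $a_k$, then also $\varrho(t_i,t_k)<\varepsilon$ for $i<k$. Both claims follow.

Let $r=\rad$. If $r(A)<\varepsilon$, take $t_i:=a_i$. Otherwise let $Z:=\{d_A=\varepsilon\}$ be the set of minimizers of $d_A$. Let $a_1,\dots,a_m$ be the points of $A$ that are free for $Z$, and let $A'$ be the set of the remaining ones. For $i\leq m$ choose $t_i$ near $a_i$ with $d_Z(t_i)<\varepsilon$, and for $i>m$ put $t_i:=a_i$.

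If $A'$ is not empty, then by regularity some $z\in Z$ is free for $A'$, and a suitable point near $z$ is at distance less than $\varepsilon$ from all $t_i$. If $A'$ is empty, any point of $Z$ has this property. Thus $r(t_1,\dots,t_n)<\varepsilon$, and by \eqref{E:rLip} this gives \eqref{E:unjam} for $k>m$. Now put $\sigma:=\sigma_1\cup\dots\cup\sigma_n$. We have $|d_\sigma-d_A|\leq\kappa'$. For small $\kappa'$ every minimizer $z$ of $d_\sigma$ is therefore so close to $Z$ that $\varrho(t_i,z)\leq\varepsilon'$ for $i\leq m$. This gives \eqref{E:unjam} for $k\leq m$.
\end{proof}

\subsection{Localization}

Let $\mathcal{G}^\ast:=\varinjlim_{t>\varepsilon}\mathcal{C}^\ast(N(t))$ be the complex of germs of elementary functions at scale $\varepsilon$.

\begin{proposition}\label{P:germs}
If $\varepsilon$ is regular, then the natural maps $\mathcal{G}^\ast\to\mathcal{F}^\ast(N(\varepsilon))$ induce isomorphisms in cohomology.
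\end{proposition}

We use a standard fact, \cite[Section 2.5]{KS}. Consider a morphism between bounded below complexes of c-soft sheaves on a locally compact Hausdorff space. If it induces isomorphisms in cohomology on all stalks, then it does so on the complexes of compactly supported sections. Recall that a sheaf is c-soft if every section over a compact set extends to a global section.

\begin{proof}
Let $\mathcal{E}^\ast$ be $\mathcal{G}^\ast$ or one of the complexes $\mathcal{F}^\ast(N(\varepsilon))$. We write $N$ for $N(\varepsilon)$. In the case of $\mathcal{G}$ we write $N$ for $N(t)$, where $t>\varepsilon$ is as close to $\varepsilon$ as needed.

\emph{Step 1: A filtration.} Give the nonempty finite subsets of $X$ the Hausdorff metric. The sets with at most $n$ points form a compact space, and those with exactly $n$ points form an open subspace $\Omega_n$ of it. Let $O(A,\kappa)$ be the set of tuples at Hausdorff distance less than $\kappa$ from $A$. For $F\in\mathcal{E}^p$ let $\spt F$ consist of all finite $A$ such that there is no $\kappa>0$ with $F=0$ on $O(A,\kappa)\cap N_p$. This is a compact family of sets with at most $p+1$ points. By compactness it is empty only if $F=0$.

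Let $\mathcal{E}_n^p$ be the space of those $F\in\mathcal{E}^p$ for which $\spt F$ contains no set with fewer than $n$ points. Then $\mathcal{E}_1^p=\mathcal{E}^p$ and $\mathcal{E}_{p+2}^p=0$. A face of a tuple near $A$ is near a nonempty subset of $A$. Hence every element of $\spt\delta F$ has a subset in $\spt F$. So the $\mathcal{E}_n^\ast$ are subcomplexes, and for $F\in\mathcal{E}_n^p$ the set $\spt F\cap\Omega_n$ is compact and contains $\spt\delta F\cap\Omega_n$.

\emph{Step 2: Sheaves.} Let $\mathcal{S}^p$ be the sheaf on $\Omega_n$ whose stalk at $A$ is
\[\mathcal{E}_n^p/\{F\in\mathcal{E}_n^p: A\notin\spt F\},\]
and whose sections are locally given by elements of $\mathcal{E}_n^p$. By Step 1 the operator $\delta$ makes $\mathcal{S}^\ast$ a complex of sheaves. Multiplication by elements of $\mathcal{M}$ does not enlarge supports, so $\mathcal{M}$ acts on each $\mathcal{S}^p$.

Let $A=\{a_1,\dots,a_n\}$. In what follows, $\kappa$ is always less than a third of the minimal distance between the $a_i$. Choose $\psi_i\in\mathcal{C}$ supported in $B(a_i,\kappa)$ and equal to one on $B(a_i,\kappa/2)$. The function
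\[m_{A,\kappa}:=(\psi_1+\dots+\psi_n)^\otimes\prod_{i=1}^n\big(1-(1-\psi_i)^\otimes\big)\in\mathcal{M}\]
equals one on $O(A,\kappa/2)$ and zero outside $O(A,\kappa)$. It is a linear combination of functions $\chi^\otimes$ with $\supp\chi\subset\bigcup_iB(a_i,\kappa)$, and it maps $\mathcal{E}^p$ into $\mathcal{E}_n^p$.

Let $u$ be a section of $\mathcal{S}^p$ over a compact set. Cover this set by finitely many balls with centers $A_b$ and radii $\kappa_b/2$ such that $u$ is given by some $F_b\in\mathcal{E}_n^p$ within distance $2\kappa_b$ of $A_b$. With $m_b:=m_{A_b,\kappa_b}$ the element
\[F:=\sum_bm_b\prod_{c<b}(1-m_c)\,F_b\in\mathcal{E}_n^p\]
represents $u$ on the compact set. Hence $\mathcal{S}^p$ is c-soft. If $u$ is a global section with compact support, then the same construction, applied to the support, yields an $F$ that represents $u$ everywhere. Consequently
\begin{equation}\label{E:graded}
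\Gamma_c(\Omega_n,\mathcal{S}^\ast)=\mathcal{E}_n^\ast/\mathcal{E}_{n+1}^\ast,
\end{equation}
where $\Gamma_c$ denotes the compactly supported sections.

\emph{Step 3: Stalks.} If $r(A)>\varepsilon$, the stalk at $A\in\Omega_n$ is zero. Let $r(A)\leq\varepsilon$. We show that the cohomology of the stalk is one-dimensional and concentrated in order $n-1$.

Let $F\in\mathcal{E}_n^p$ with $A\notin\spt\delta F$. Put $U_i:=B(a_i,\kappa)$ and $U:=\bigcup_iU_i$. Call an antisymmetric function on $U^{p+1}$ \emph{complete} if it vanishes at all tuples that miss one of the $U_i$. For small $\kappa$ we have $\delta F=0$ on $N|_U$, and the restriction of $F$ to $N|_U$, extended by zero, is complete. Take the enumeration, $\kappa'$ and the $W_i$ from Lemma \ref{L:unjam}, and put $U':=\bigcup_iB(a_i,\kappa')$.

Choose $\chi_i\in\mathcal{C}$ equal to one on $U_i$ and to zero on the other $U_k$. On $U^{p+1}$ the multiplier $Q_i:=1-(1-\chi_i)^\otimes$ is the indicator of the tuples that meet $U_i$. The operators
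\[h_i:=Q_iI_{W_i},\qquad R_i:=Q_i\,\delta\,(1-Q_i)I_{W_i}\]
preserve complete functions, and so does $\delta$. On complete functions \eqref{E:relations} gives
\[\delta h_i+h_i\delta=\id-R_i.\]
Explicitly, $R_iG(\sigma)=0$ unless $\sigma$ has exactly one entry in $U_i$. In that case $R_iG(\sigma)$ is obtained by averaging $G$ in this entry with respect to $\nu_{W_i}$. With $R:=R_n\cdots R_1$ and $h:=\sum_kh_kR_{k-1}\cdots R_1$ we obtain
\begin{equation}\label{E:localhomotopy}
\delta h+h\delta=\id-R.
\end{equation}
Here $RG=0$ if $p\neq n-1$. If $p=n-1$, then $RG$ is $\chi_1\wedge\dots\wedge\chi_n$ times the average of $G$ over $W_1\times\dots\times W_n$, and this product set lies in $N_{n-1}$.

Let $\sigma$ be a tuple in $N|_{U'}$ and $\sigma_i:=\sigma\cap U_i$. The $k$-th summand of $hG(\sigma)$ vanishes if some $\sigma_i$ is empty. Otherwise it involves only values of $G$ at tuples formed from $t_1,\dots,t_k$ with $t_i\in W_i$ and from $\sigma_k,\dots,\sigma_n$. By \eqref{E:unjam} these tuples belong to $N$. Thus $hG$ and $RG$ on $N|_{U'}$ depend only on $G$ on $N|_U$, and \eqref{E:localhomotopy} yields
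\begin{equation}\label{E:localexact}
F-RF=\delta hF\quad\text{on $N|_{U'}$.}
\end{equation}

We check that $hF$ is of the same type as $F$ on $N|_{U'}$. For $\mathcal{A}$ this is trivial. For $\mathcal{C}$ and $\mathcal{G}$, apply $Q_1\cdots Q_n$ to an elementary representative of $F$ and note that $h$ preserves elementary functions. For $\mathcal{D}$, the operators $h_i$ and $R_i$ are bounded in the norm \eqref{E:norm} over $U^{p+1}$, by \eqref{E:Ibound} and \eqref{E:W2}. Applying this to the product of $G$ and the indicator of $N_p$ gives
\[\|hG\|_{N|_{U'}}+\|RG\|_{N|_{U'}}\leq C\|G\|_{N|_U}.\]
By \eqref{E:localhomotopy} it follows that $\|hG\|_{\mathcal{D}(N|_{U'})}\leq C\|G\|_{\mathcal{D}(N|_U)}$ for complete elementary $G$. By Lemma \ref{L:operators} (ii), $F=Q_1\cdots Q_nF$ is a limit of such functions in $\mathcal{D}^p(N|_U)$. So $hF\in\mathcal{D}^{p-1}(N|_{U'})$.

By Lemma \ref{L:operators} (ii) we now have $m_{A,\kappa'}hF\in\mathcal{E}_n^{p-1}$. As $hF$ is complete, this function agrees with $hF$ at all tuples in the $\kappa'/2$-neighborhood of $A$. By \eqref{E:localexact} the germ of $F$ is therefore exact if $p\neq n-1$. If $p=n-1$, it is a multiple of the germ $e_A$ of $m_{A,\kappa}\,\chi_1\wedge\dots\wedge\chi_n$, up to an exact germ.

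The germ $e_A$ is closed, since $\sum_i\chi_i=1$ on $U$. It is not zero, since by Lemma \ref{L:unjam} there are open sets $W_1\times\dots\times W_n\subset N^<_{n-1}(\varepsilon)$ arbitrarily near $A$. It is not exact, since the stalk vanishes in order $n-2$.

\emph{Step 4: Conclusion.} The map $\mathcal{G}^\ast\to\mathcal{F}^\ast(N(\varepsilon))$ does not enlarge supports. So it respects the filtrations and induces morphisms of the sheaves from Step 2, which take $e_A$ to $e_A$. By Step 3, the fact quoted above and \eqref{E:graded}, it induces isomorphisms in cohomology on all quotients $\mathcal{E}_n^\ast/\mathcal{E}_{n+1}^\ast$. The filtration is finite in each order, so the five lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:regular}]
The composition of $H^p\mathcal{G}\to H^p\mathcal{F}(N(\varepsilon))$ with $\Phi$ is the natural map $H^p\mathcal{G}\to H^p\mathcal{A}(N^<(\varepsilon))$. By Proposition \ref{P:germs} both maps out of $H^p\mathcal{G}$ are isomorphisms, hence so is $\Phi$. The space $H^p\mathcal{G}$ is the direct limit of a sequence of maps of finite rank, so its dimension is at most countable. The space $H^p(K(\varepsilon))$ is the algebraic dual of $H_p(K(\varepsilon))$, so its dimension is finite or uncountable. Hence both are finite dimensional. A Hilbert complex with finite dimensional cohomology has closed ranges, \cite[Theorem 2.4]{BL}. This proves (i).

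For (ii) put $H_s:=H^p(K(s))$. For every $s\in(0,\varepsilon_0)$ the natural maps
\[\varinjlim_{t>s}H_t\to H_s\to\varprojlim_{u<s}H_u\]
are bijective, by Proposition \ref{P:germs}, Theorem \ref{T:interleaving} and \eqref{E:limits}. A projective system indexed by an open interval that has this property has bijective transition maps, \cite[Proposition 1.12.6]{KS}. Hence $H_\varepsilon\cong\varinjlim_{s\to0}H_s$. This limit is the Alexander-Spanier cohomology of the compact space $X$, which agrees with its \v{C}ech cohomology, \cite[Chapter 6]{Spanier}.
\end{proof}

\subsection{Riemannian manifolds}

Let $M$ be a closed connected Riemannian manifold of dimension $d\geq1$. In an open ball of radius less than $\mathrm{r}_c(M)$ any two points are joined by a unique minimizing geodesic of $M$, and this geodesic stays in the ball. One has
\[\min\Big\{\frac{\inj(M)}2,\frac\pi{2\sqrt k}\Big\}\leq\mathrm{r}_c(M)\leq\frac{\inj(M)}2,\]
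see \cite[Theorem IX.6.1]{Chavel} and \cite{Dibble}. So for $d\geq 2$ the range \eqref{E:oldrange} is exactly $\varepsilon<\min\{\inj(M)/2,\pi/(2\sqrt k)\}$.

\begin{theorem}\label{T:deRham}
Let $X=M$, and let $\mathcal{C}$, $\mu$ and $j$ satisfy Assumptions \ref{A:C} and \ref{A:j}. Suppose that
\[0<\varepsilon<\mathrm{r}_c(M),\qquad\text{or that}\qquad d=2\quad\text{and}\quad0<\varepsilon<\inj(M)/2.\]
Then $\varepsilon$ is regular. For $r=\rad$ and $r=\diam$, for both types of $N(\varepsilon)$ and for all $p\geq0$ we have
\[H^p\mathcal{C}(N(\varepsilon))\cong H^p\mathcal{D}(N(\varepsilon))\cong\mathbb{H}_p(\varepsilon)\cong H^p_{dR}(M).\]
\end{theorem}

\begin{proof}
By Theorem \ref{T:regular} and de Rham's theorem it suffices to exclude jammed pairs. Suppose that $(A,Z)$ is one. If $A$ were a single point, every point of $Z$ would be free for $A$. So $A$ contains two points $a\neq a'$. We show that $a$ is free for $Z$.

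Let $\varepsilon<\mathrm{r}_c(M)$. Let $m$ be an interior point of the minimizing geodesic from $a$ to $a'$, and let $z\in Z$. Convexity of the balls around $z$ gives $\varrho(m,z)\leq\varepsilon$. Assume that equality holds. Prolong the geodesic from $m$ to $z$ to a point $z'$ with $\varrho(m,z')=\varepsilon+\kappa<\mathrm{r}_c(M)$. Then $\varrho(a,z')\leq\varepsilon+\kappa$. Equality would force $a=m$, because geodesics do not branch. The same applies to $a'$. Thus the convex ball $B(z',\varepsilon+\kappa)$ contains $a$ and $a'$ but not $m$, a contradiction. Hence $d_Z(m)<\varepsilon$, and $m$ can be taken arbitrarily near $a$.

Let $d=2$ and $2\varepsilon<\inj(M)$. On the unit circle of $T_aM$ consider
\[g(v):=\varrho(\exp_a(\varepsilon v),a')^2,\qquad J:=\{g\leq\varepsilon^2\}.\]
The function $g$ is smooth near $J$. Let $v\in J$ be a critical point. By the Gauss lemma, either $a'=\exp_a(\varepsilon v)$ or the minimizing geodesic from $\exp_a(\varepsilon v)$ to $a'$ is radial. So $a'=\exp_a(sv)$ with $0<s\leq2\varepsilon$, and this determines $v$. Every component of $J$ contains a critical point, namely a point where $g$ is smallest. Hence $J$ is connected.

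The set $J$ contains no pair $\pm v$, since otherwise $a$ and $a'$ would both be midpoints between $\exp_a(\varepsilon v)$ and $\exp_a(-\varepsilon v)$. Thus $J$ is empty or an arc of length less than $\pi$, and some $u\in T_aM$ satisfies $\langle u,v\rangle>0$ for all $v\in J$. The directions from $a$ to all $z\in Z$ with $\varrho(a,z)=\varepsilon$ lie in $J$. By the first variation formula and compactness, $d_Z(\exp_a(su))<\varepsilon$ for small $s>0$.
\end{proof}

\section{Examples and counterexamples}\label{S:examples}

In this section $r=\rad$ and $\mathcal{C}=\lip(X)$, and $\mu$ is the Riemannian volume. We use the fractional Morrey inequality, \cite[Section 8]{DPV}: If $1<\alpha<2$ and $f$ is continuous on a compact interval $J$, then
\begin{equation}\label{E:Morrey}
(\max_Jf-\min_Jf)^2\leq C\int_J\int_J\frac{(f(y)-f(y'))^2}{|y-y'|^{1+\alpha}}\,dy\,dy'.
\end{equation}

\begin{examples}\label{Ex:circle}
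Let $X$ be the circle of length $2\pi$, and let $(A,Z)$ be jammed at a scale $\varepsilon<\pi$. Then $a\pm\varepsilon\in Z$ for all $a\in A$, and $z\pm\varepsilon\in A$ for all $z\in Z$. So $A$ is invariant under rotation by $2\pi-2\varepsilon$ and misses an open arc of this length. This forces $\varepsilon=\pi(1-1/n)$ with an integer $n\geq2$. All other scales below $\pi$ are regular. By \cite{AA} the complex $K(\varepsilon)$ is homotopy equivalent to $S^{2l+1}$ for $\pi l/(l+1)<\varepsilon\leq\pi(l+1)/(l+2)$. In the interior of this range Theorem \ref{T:regular} shows that the elementary and the Hilbert complex have the cohomology of $S^{2l+1}$.
\end{examples}

\begin{examples}\label{Ex:endpoint}
On the same circle let $N=N^\leq(\pi/2)$; note that $\pi/2=\mathrm{r}_c=\inj/2$. Then $N_1=X^2$, and $N_2$ consists of the triples contained in a closed half circle. We claim that
\[\mathbb{H}_1\neq\{0\}\ \text{ if $j\equiv1$},\qquad H^1\mathcal{D}(N)=\mathbb{H}_1=\{0\}\ \text{ if $j=\varrho^{-1-\alpha}$ with $1<\alpha<2$.}\]
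For $j\equiv1$ let $\theta(x,y)\in(-\pi,\pi)$ be the signed angle from $x$ to $y$. It is a cocycle almost everywhere on $N_2$. It is orthogonal to $\im\delta$ because $\int\theta(x,y)\,dx=0$. So it is harmonic.

Now let $1<\alpha<2$, and let $J_x^\pm$ be the two closed half circles with endpoint $x$. If $y$ and $y'$ lie in the same one, then $(x,y,y')\in N_2$ and
\begin{equation}\label{E:halfcircle}
F(x,y')-F(x,y)=F(y,y')-\delta F(x,y,y').
\end{equation}
For elementary $F$ we have $F(x,x)=0$. So \eqref{E:halfcircle}, \eqref{E:W1} and \eqref{E:Morrey} give
\[\int_X\sup_yF(x,y)^2\,dx\leq C\|F\|_{\mathcal{D}(N)}^2.\]
By approximation, if $F\in\mathcal{D}^1(N)$, then for almost every $x$ the function $F(x,\cdot)$ has a continuous version $f_x$ on the whole circle. Let $\delta F=0$. By \eqref{E:halfcircle}, for almost every $x$ we have $\delta f_x=F$ almost everywhere on $J_x^+\times J_x^+$ and on $J_x^-\times J_x^-$. For two such points $x,x'$ the continuous function $f_x-f_{x'}$ is constant on each of at most four arcs, hence constant. Letting $x'$ run through a countable dense set, we find $\delta f_x=F$ almost everywhere on $X^2$. Thus $f_x$ belongs to the Sobolev space $H^{\alpha/2}(X)=\mathcal{D}^0(N)$, and $F$ is exact.
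\end{examples}

Coboundary operators without closed range were first exhibited in \cite[Section 10]{BSSS}. We show that this can happen on a flat surface, and for all scales in an interval. A related phenomenon is that the open and closed Vietoris-Rips complexes of an ellipse can differ on an interval of scales, \cite{AAR}.

\begin{proposition}\label{P:Klein}
Let $X$ be the flat Klein bottle obtained from $\mathbb{R}^2$ by the identifications $(x,y)\sim(x,y+2)\sim(x+\sqrt3,-y)$. Let $j=\varrho^{-2-\alpha}$ with $0<\alpha<2$. There is $\varepsilon_1>1/\sqrt3$ such that for all $\varepsilon\in(1/\sqrt3,\varepsilon_1)$ the operator $\delta$ on $\mathcal{D}^4(N(\varepsilon))$ does not have closed range. In particular, $H^5\mathcal{D}(N(\varepsilon))$ is infinite dimensional and $\Phi$ is not injective on it.
\end{proposition}

\begin{proof}
\emph{Step 1: A family of jammed pairs.} For small $u\geq0$ let $z_1\in X$ be the point with lifts $(0,\frac12+u)$, $(0,\frac52+u)$ and $(\sqrt3,\frac32-u)$. Let $z_2$ be the image of their circumcenter $((1+2u^2)/\sqrt3,\frac32+u)$. The circumradius is $2\varepsilon$, where
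\[\varepsilon=\varepsilon(u):=\tfrac12\big(1+\tfrac13(1+2u^2)^2\big)^{1/2}.\]
This function is strictly increasing, and $\varepsilon(0)=1/\sqrt3$. Let $a_1,a_2,a_3\in X$ be the images of the midpoints of the three circumradii.

For $u=0$ the lifts of $z_1$ and $z_2$ are the two vertex classes of a regular hexagonal tiling with edge length $2/\sqrt3$, and the lifts of the $a_i$ are the midpoints of the edges. Two such midpoints have distance $1$ if their edges meet, and distance at least $\sqrt3$ otherwise. For small $u>0$ we get a nearby tiling with all edges of length $2\varepsilon$. We claim that the closed balls satisfy
\begin{equation}\label{E:balls}
\bar B(z_1,\varepsilon)\cap\bar B(z_2,\varepsilon)=\{a_1,a_2,a_3\},\qquad\bigcap_{i=1}^3\bar B(a_i,\varepsilon)=\{z_1,z_2\}.
\end{equation}
The first identity holds because the edges are the only segments of length at most $2\varepsilon$ between the two vertex classes. For the second, three midpoints in a closed disc of radius $\varepsilon$ belong to edges that meet pairwise, and hence to the three edges at one vertex. They have distance $\varepsilon$ from this vertex and contain it in their convex hull, so the vertex is the center of the disc. Finally, by decreasing $u$ slightly we find points $a_i',z_k'$, arbitrarily near $a_i,z_k$, with
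\begin{equation}\label{E:inside}
\varrho(a_i',z_k')<\varepsilon\quad\text{for all $i$ and $k$.}
\end{equation}

\emph{Step 2: An almost closed function.} Fix a small $u>0$ and write $N=N(\varepsilon)$. Let $\kappa>0$ be small. Below, $C$ does not depend on $\kappa$ or on the number $s$ that is chosen later. Let $0\leq\psi_i\leq1$ be equal to one on $B(a_i,\kappa)$ and to zero outside $B(a_i,2\kappa)$, with Lipschitz constant $1/\kappa$. Put $\psi:=\psi_1+\psi_2+\psi_3$.

By \eqref{E:balls} there are closed balls $B_k$ around $z_k$, of radius slightly larger than $\varepsilon$, with $B_1\cap B_2\subset\bigcup_iB(a_i,\kappa)$. Choose a Lipschitz function $g_0$ that equals one on $B_1\setminus\bigcup_iB(a_i,\kappa)$ and zero on $B_2\setminus\bigcup_iB(a_i,\kappa)$. Then $g:=\psi+(1-\psi)g_0$ satisfies $g=1$ on $B_1$ and $g=\psi$ on $B_2$. Again by \eqref{E:balls} there are open neighborhoods $V_i\subset B(a_i,\kappa)$ of the $a_i$ such that every tuple in $N$ that meets all $V_i$ lies in $B_1$ or in $B_2$.

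Choose $a_i'\in V_i$ and $z_k'\in B(z_k,\varepsilon/2)$ as in \eqref{E:inside}. Then choose $s$ so small that $B(a_i',s)\subset V_i\cap B(z_1',\varepsilon)\cap B(z_2',\varepsilon)$. By rescaling a fixed Lipschitz function we obtain $f_i$ supported in $B(a_i',s)$ with
\[\int f_i\,d\mu=0,\qquad\int f_i^2\,d\mu=1,\qquad\int\Gamma(f_i)\,d\mu\leq Cs^{-\alpha}.\]
Let $F:=f_1\wedge f_2\wedge f_3\wedge\psi_1\wedge g$. The function $\delta F=1\wedge F$ vanishes at tuples that miss some $V_i$, and at tuples in $B_1$. At tuples in $B_2$ it equals $1\wedge f_1\wedge f_2\wedge f_3\wedge\psi_1\wedge(\psi_2+\psi_3)$.

Fix disjoint neighborhoods $O_i$ of the $a_i$, independent of $\kappa$. Outside $O_i$ we have $\Gamma(f_i)\leq C$ and $\Gamma(\psi_i)\leq C\kappa^2$, and everywhere we have $\Gamma(\psi_i)\leq C\kappa^{-\alpha}$. Therefore
\[\Gamma(\psi_1)\Gamma(\psi_2+\psi_3)\leq C\kappa^{2-\alpha},\qquad\Gamma(f_1)\Gamma(f_2)\Gamma(f_3)\leq C\sum_i\Gamma(f_i),\]
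and \eqref{E:detest} gives
\begin{equation}\label{E:small}
\|\delta F\|_N\leq C\kappa^{1-\alpha/2}s^{-\alpha/2}.
\end{equation}

\emph{Step 3: The distance to the cocycles.} Let $\nu_i$ and $\zeta_k$ be the uniform probability densities on $B(a_i',s)$ and on $B(z_k,\varepsilon/4)$. Put
\[\phi:=f_1\otimes f_2\otimes f_3\otimes(\nu_1-\nu_2)\otimes(\zeta_1-\zeta_2),\qquad\ell(G):=\int G\phi\,d\mu^5.\]
Every tuple at which $\nu_3\otimes\phi$ is not zero lies in $B(z_1',\varepsilon)$ or in $B(z_2',\varepsilon)$, and so belongs to $N_5$. All five factors of $\phi$ have integral zero. Hence $\ell(G)=\int\delta G\,(\nu_3\otimes\phi)\,d\mu^6$, and $\ell$ vanishes on cocycles.

The matrix of integrals of the five factors of $\phi$ against $f_1,f_2,f_3,\psi_1,g$ is the identity matrix, so $\ell(F)=1$. Where $\phi\neq0$, two entries are within distance $2s$ of each other, and thus $w_4\geq C^{-1}s^{-2-\alpha}$. Since $\|\phi\|_{L^2(\mu^5)}\leq Cs^{-1}$, we get $|\ell(G)|\leq Cs^{\alpha/2}\|G\|_N$. Consequently
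\[\dist(F,\ker\delta)\geq C^{-1}s^{-\alpha/2}.\]
By \eqref{E:small} the quotient $\|\delta F\|_N/\dist(F,\ker\delta)$ tends to zero with $\kappa$. So the range of $\delta$ is not closed. The last assertion follows from \cite[Theorem 2.4]{BL} and Corollary \ref{C:Phi} (i).
\end{proof}

\begin{examples}\label{Ex:lowerbound}
The condition $\inf j>0$ cannot be removed from Theorem \ref{T:Hodge}. Let $X=[-1,1]$ and $1<\alpha<2$, and put
\[j(x,y):=|x-y|^{-1-\alpha}\ \text{ if $xy\geq0$},\qquad j(x,y):=x^2y^2\ \text{ if $xy<0$}.\]
All other parts of Assumption \ref{A:j} hold. By the nerve theorem $K(\varepsilon)$ is contractible for every $\varepsilon$. We show that nevertheless $\mathbb{H}_1(\varepsilon)\neq\{0\}$ for every $\varepsilon$.

Let $u$ be the indicator of $(0,1]$. Put $\chi_n(x):=\min\{1,(n|x|-1)_+\}$, $\chi_n^+:=u\chi_n$ and $\chi_n^-:=(1-u)\chi_n$. The elementary functions $F_n:=\chi_n^-\wedge\chi_n^+=\chi_n^\otimes\,\delta u$ converge to $\delta u$ in $\|\cdot\|_X$. We have
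\[\delta F_n=1\wedge\chi_n^-\wedge\chi_n=1\wedge\chi_n\wedge\chi_n^+.\]
Moreover, $\Gamma(\chi_n^-)(x)\leq x^2$ for $x>0$ and $\Gamma(\chi_n^+)(x)\leq x^2$ for $x<0$. We argue as for \eqref{E:detest}, using the first expression for $x_0>0$ and the second for $x_0<0$. This gives
\[\|\delta F_n\|_X^2\leq4\int_{-1}^1x^2\,\Gamma(\chi_n)(x)\,dx\leq C(n^{\alpha-3}+n^{-1}),\]
because $\Gamma(\chi_n)(x)\leq Cn^\alpha$ for $|x|\leq4/n$ and $\Gamma(\chi_n)(x)\leq Cn^{-1}|x|^{-1-\alpha}$ otherwise. So $\delta u$ is a cocycle in $\mathcal{D}^1(N(\varepsilon))$.

Suppose that $\delta f_n\to\delta u$ in $\|\cdot\|_{N(\varepsilon)}$ with Lipschitz functions $f_n$. Choose $0<\eta<\min\{\varepsilon,1\}$. By \eqref{E:Morrey} the oscillations of $f_n$ on $[-\eta,0]$ and on $[0,\eta]$ tend to zero. As $f_n$ is continuous, $\delta f_n\to0$ uniformly on $[-\eta,\eta]^2$. This contradicts $\delta u=1$ on $(-\eta,0)\times(0,\eta)$. Hence $\delta u\notin\overline{\im\delta}$, and its harmonic part is not zero.
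\end{examples}

\end{document}
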